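\documentclass[twocolumn,aps,prb,floatfix]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Rey}{\mathit{Re}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{The Dip in the Local Slopes of Lagrangian Structure Functions:
A Derivation from the Navier--Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The local slopes of Lagrangian velocity structure functions, taken
relative to the second order, show a dip near the Kolmogorov time. Its
form at large Reynolds number is derived from the Navier--Stokes
equations, under hypotheses on equal-time Eulerian statistics. Given
upper bounds on the Eulerian structure functions, the Lagrangian ones
follow an explicit law across the dissipative range if and only if the
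velocity gradient moments obey Nelkin's scaling. In that case the slope
of every order $p\ge4$ falls to one half of the exponent given by the
Eulerian--Lagrangian bridge relation, whereas its mean over the inertial
range is at least that exponent. The dip moves below the Kolmogorov
time, and its area grows as the logarithm of the Reynolds number with an
explicit coefficient.
\end{abstract}
\maketitle

\section{Introduction}

The velocity $\bm v(t)$ of a tracer in a turbulent flow is a strongly
intermittent signal, whose statistics are the basic input of stochastic
models of transport. They are usually described by the Lagrangian
velocity structure functions (LVSF)
\begin{equation}
S_p(\tau)=\av{|\delta_\tau\bm v|^p},\qquad
\delta_\tau\bm v=\bm v(t+\tau)-\bm v(t),
\end{equation}
and by their local slopes in extended self-similarity,\cite{ESS}
\begin{equation}
\zeta_p(\tau)=\frac{d\ln S_p(\tau)}{d\ln S_2(\tau)} .
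\end{equation}

Biferale \textit{et al.}\cite{B08} showed that experiments and direct
numerical simulations (DNS) give the same curves $\zeta_p(\tau)$. There
is a dip between two and six Kolmogorov times $\tau_\eta$, where fits
give $\zeta_4\simeq1.4$ and $\zeta_6\simeq1.6$. Beyond $10\tau_\eta$
there is a possible plateau, with values $1.6$ and $2.0$. Those authors
left open which region gives the asymptotic scaling, and whether the dip
can be deduced from Eulerian statistics. Later data confirmed the shape
of the curves and extended the measurements to higher orders and
Reynolds numbers $\Rey$.\cite{A08,Benzi10,BS23} Three questions remain:
(i) does the dip follow from the equations of motion? (ii) what are its
depth and position as $\Rey\to\infty$? (iii) can its exponents be those
of the inertial range?

The available explanations of the dip are phenomenological. One is the
trapping of tracers in vortex filaments.\cite{B05} The other combines
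the multifractal bridge between spatial and temporal
increments\cite{Borgas,Boffetta} with a fluctuating viscous
cutoff.\cite{PV,Nelkin} Such a cutoff produces an intermediate
dissipative range,\cite{FV} order-dependent dissipative
times,\cite{Chevillard,Yakhot} and a minimum in the relative slopes of
Eulerian structure functions.\cite{Meneveau,Sinhuber} Arn\'eodo
\textit{et al.}\cite{A08} fitted the Lagrangian dip in this way. They
postulated the bridge and an interpolation formula, with a free
parameter that controls the size of the dip.

The closest rigorous results bound the H\"older regularity of
trajectories by that of the velocity field, for the Euler
equations\cite{Isett} and, uniformly in the viscosity, for the
Navier--Stokes equations.\cite{Chang} They involve a single exponent and
so do not describe intermittency, as Drivas has pointed
out.\cite{Drivas} They are also upper bounds only. A dip means that
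$S_p$ is unusually large compared with $S_2$, and so requires a lower
bound.

Here we answer (i)--(iii) under two standard Eulerian hypotheses.
No relation between Eulerian and Lagrangian increments is assumed. The
main step is a lower bound on the LVSF at finite lags in the dissipative
range. It uses the fact that the pressure cannot cancel the viscous part
of the acceleration. To our knowledge this bound, the equivalence in
Theorem~\ref{th:1}, and the laws for the depth and area of the dip in
Theorem~\ref{th:2} are new. The upper bounds that we need as tools adapt
the methods of Refs.~\onlinecite{Isett,Chang,CET}.

Section~\ref{sec:setup} describes the flows, the hypotheses and their
limitations. Section~\ref{sec:main} gives the law for the LVSF, then its
consequences for the local slopes, which are the central result, and
then its derivation. Section~\ref{sec:concl} lists what remains open.

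\section{Flows and Eulerian Hypotheses}
\label{sec:setup}

\subsection{Navier--Stokes flows}

We use units in which the large-scale length, velocity and turnover time
are one. Thus $\nu=1/\Rey$ and $\tau_\eta=\Rey^{-1/2}$. For each $\Rey$
in a sequence tending to infinity, consider a statistically stationary
ensemble of smooth solutions of
\begin{equation}
\bm a\equiv D_t\bm u=-\nabla\varpi+\nu\nabla^2\bm u+\bm f,
\qquad\nabla\cdot\bm u=0,
\label{eq:NS}
\end{equation}
in a periodic cube, with $D_t=\partial_t+\bm u\cdot\nabla$. The force is
solenoidal and confined to wavenumbers $|\bm k|\le k_f$, with $k_f$
fixed. At each $\Rey$ the suprema of the fields and their derivatives
are assumed to have finite moments, with no uniformity in $\Rey$.

Brackets denote the average over the ensemble and the volume, and
$\|g\|_r=\av{|g|^r}^{1/r}$. Tracers $\bm X(t)$ are seeded uniformly. By
incompressibility and stationarity, any field evaluated at $\bm X(t)$
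has the same distribution as that field at a random point. Averaging
$S_p$ over single components, as is done with data, changes it by a
bounded factor and affects none of our results.

We write $F\lessapprox G$ if, for every $\varepsilon>0$,
$F\le\Rey^{\varepsilon}G$ at all large $\Rey$. We write $F\approx G$ if
both $F\lessapprox G$ and $G\lessapprox F$. Constants $C,c>0$ do not
depend on $\Rey$.

\subsection{Eulerian statistics}

Let $\chi$ be continuously differentiable, increasing and strictly
concave on $[0,\infty)$, with $\chi(0)=0$ and $\chi(3)=1$. The first
hypothesis says that $\chi$ bounds the Eulerian structure functions.

\medskip\noindent{\bf (E)} For every $q\ge3$,
$\|\bm u\|_q+\|\bm f\|_q\lessapprox1$ and
\begin{equation}
\sup_{\bm y\ne0}\,|\bm y|^{-\chi(q)}
\av{|\bm u(\bm x+\bm y)-\bm u(\bm x)|^q}\lessapprox1 .
\end{equation}

For $n\ge2$ define $q=q(n)\ge3$, $\gamma(n)$ and $\theta_n$ by
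\begin{equation}
q+\chi(q)=2n,\quad\gamma(n)=q-n,\quad\theta_n=\Rey^{-\gamma'(n)} .
\label{eq:gamma}
\end{equation}
Then $\gamma(2)=1$ and $\gamma'(n)=(1-h)/(1+h)$, where
$h=\chi'(q)$. Concavity gives $0<h<\chi(q)/q\le1/3$. Hence $\gamma$ is
strictly convex, and
\begin{equation}
\tfrac12<\gamma'(n)<1,\qquad \tfrac32n\le q<2n .
\label{eq:range}
\end{equation}
The times $\theta_n$ decrease with $n$ and lie below $\tau_\eta$. The
second hypothesis is the lower half of Nelkin's law\cite{Nelkin} at
order $n$.

\medskip\noindent{\bf (N)}\quad
$\av{|\nabla\bm u|^n}\gtrapprox\Rey^{\gamma(n)}$.

\medskip\noindent
For $n=2$ this is the dissipative anomaly, up to a factor $\Rey^{o(1)}$.

Finally, for $p\ge2$ define $n_p$, $\xi(p)$ and $\alpha_p$ by
\begin{equation}
\gamma(n_p)=\frac p2,\quad\xi(p)=n_p-\frac p2,\quad
\alpha_p=\gamma'(n_p).
\end{equation}
Equivalently $\xi(q-\chi(q))=\chi(q)$, so $\xi$ is the exponent of the
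bridge relation.\cite{Borgas,Boffetta} We have $n_2=2$ and $\xi(2)=1$.
By Eq.~(\ref{eq:range}), $1<\xi(p)<p/2$ for $p>2$.

{\it Limitations.} Both hypotheses belong to standard
phenomenology, and neither is proved here. They concern the full
velocity vector. DNS support Nelkin's relation for longitudinal
components, but at present Reynolds numbers transverse gradients follow
mixed rather than transverse exponents.\cite{Buaria26} The validity of
(N) as $\Rey\to\infty$ is therefore not settled. For this reason we
show that (N) is necessary as well as sufficient for the law below, and
that a growing dip survives small violations of it.

\section{Lagrangian Structure Functions}
\label{sec:main}

Define
\begin{equation}
M_p(\tau)=\Big(\frac\nu\tau\Big)^{p/2}
\min_{n_p\le n\le3p/2}\tau^n\Rey^{\gamma(n)} .
\label{eq:M}
\end{equation}
For $\tau\ge\theta_{n_p}$ the minimum is at $n_p$, and
$M_p=\tau^{\xi(p)}$. For $\tau\le\theta_{3p/2}$ it is at $3p/2$, and
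$M_p\propto\tau^p$. In between, it is at the $n$ for which
$\theta_n=\tau$. Equation~(\ref{eq:M}) is what a saddle-point evaluation
of the multifractal model\cite{FV,Chevillard,A08} suggests. The
following theorem says when the Navier--Stokes equations produce it.

\begin{theorem}\label{th:1}
Assume (E). Let $p\ge2$ and $\tau=\Rey^{-\alpha}$.

(a) $S_p(\tau)\lessapprox M_p(\tau)$ for every fixed $\alpha\ge0$.

(b) $S_p(\tau)\approx M_p(\tau)$ for every fixed $\alpha>\alpha_p$ if
and only if (N) holds for all $n\in(n_p,3p/2)$.
\end{theorem}

The lower bound comes from a statement which involves one gradient
moment and tolerates an error in its exponent.

\begin{proposition}\label{pr:1}
Assume (E). Let $p\ge2$, $n_p<n<3p/2$ and $0<\varepsilon<1$. There is a
$\kappa>0$, depending only on $\chi,p,n,\varepsilon$, with the following
property. If $\av{|\nabla\bm u|^n}\ge\Rey^{\gamma(n)-\kappa}$ at all
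large $\Rey$, then at all large $\Rey$
\begin{equation}
S_p(\tau)\ge\Rey^{-\varepsilon}(\tau/\theta_n)^pM_p(\theta_n)
\quad\text{for }\tau\le\Rey^{-\varepsilon}\theta_n .
\label{eq:lower}
\end{equation}
\end{proposition}

Both are proved in Sect.~\ref{sec:proof}.

\subsection{Local Scaling Exponents}

For two lags $\tau=\Rey^{-\alpha}$ and $\tau'=\Rey^{-\alpha'}$, let
\begin{equation}
\bar\zeta_p(\alpha,\alpha')=
\frac{\ln S_p(\tau)-\ln S_p(\tau')}{\ln S_2(\tau)-\ln S_2(\tau')} .
\end{equation}
This is the mean of $\zeta_p$ over the window, with weight $d\ln S_2$.
If $dS_2/d\tau>0$ there, it is also the value of $\zeta_p$ at some lag in
the window.

\begin{theorem}\label{th:2}
Let $p>2$. Assume (E), and (N) for $2<n<3p/2$.

(a) For $\alpha>\alpha_p$,
\begin{equation}
\lim_{\alpha'\to\alpha}\lim_{\Rey\to\infty}\bar\zeta_p
=Z_p(\alpha)\equiv\frac{\min(n,3p/2)-p/2}{\min(n,3)-1},
\label{eq:Z}
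\end{equation}
where $\gamma'(n)=\alpha$, and $n=\infty$ if there is no solution. The
function $Z_p$ is nondecreasing, and rises to $p/2$ from
\begin{equation}
Z_p(\alpha_p^+)=\frac{\xi(p)}{\min(n_p-1,2)}<\xi(p).
\label{eq:bottom}
\end{equation}
For $p\ge2\gamma(3)$, and in particular for all $p\ge4$,
\begin{equation}
Z_p(\alpha_p^+)=\tfrac12\,\xi(p).
\label{eq:half}
\end{equation}

(b) If $S_2(1)\approx1$, that is, if tracer velocities change
appreciably over a turnover time, then
\begin{equation}
\liminf_{\alpha\downarrow\alpha_2}\,\liminf_{\Rey\to\infty}\,
\bar\zeta_p(0,\alpha)\ge\xi(p).
\end{equation}

(c) Let $n_*=n_p+\xi(p)$. At $\tau=\theta_{n_*}$ one has
$S_p/S_2^{\xi(p)}\approx\Rey^{\Gamma_p}$, where
\begin{equation}
\Gamma_p=\gamma(n_*)-\frac p2-\xi(p)\,[\gamma(3)-1]>0 .
\label{eq:Gamma}
\end{equation}

(d) There is a $\kappa>0$, depending only on $\chi$ and $p$, such that,
in place of (N), the single inequality
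$\av{|\nabla\bm u|^{n_*}}\ge\Rey^{\gamma(n_*)-\kappa}$ implies
$\sup_{\tau<\tau_\eta}S_p/S_2^{\xi(p)}\ge\Rey^{\Gamma_p/2}$ at large
$\Rey$.
\end{theorem}

\noindent{\it Proof.} Write $M_p(\Rey^{-\alpha})=\Rey^{-E_p(\alpha)}$,
so that
\[
E_p(\alpha)=\max_{n_p\le n\le3p/2}
\big[(n-p/2)\alpha+p/2-\gamma(n)\big].
\]
By strict convexity of $\gamma$, the maximizer $\hat n$ is unique and
continuous in $\alpha$, and $E_p'=\hat n-p/2$.

(a) Since $\alpha_p>\alpha_2$, Theorem~\ref{th:1}(b) applies to both
$S_p$ and $S_2$. The double limit is therefore $E_p'/E_2'$, which is
Eq.~(\ref{eq:Z}). It is nondecreasing because $(n-p/2)/(n-1)$ increases
with $n$ when $p>2$. Setting $n=n_p>2$ gives Eq.~(\ref{eq:bottom}). The
denominator is $2$ when $n_p\ge3$, that is, when $p\ge2\gamma(3)$.
Finally $\gamma(3)<2$, because $\gamma(2)=1$ and $\gamma'<1$.

(b) We have $S_2(1)^{p/2}\le S_p(1)\lessapprox1$. For
$\alpha_2<\alpha<\alpha_p$, Theorem~\ref{th:1} then gives
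$\liminf\bar\zeta_p(0,\alpha)\ge\xi(p)\alpha/E_2(\alpha)$. Now use
$E_2(\alpha_2)=\alpha_2$.

(c) From $1<\xi(p)<p/2$ we get $\max(3,n_p)<n_*<3p/2$. At
$\tau=\theta_{n_*}$, therefore,
\[
M_p=\nu^{p/2}\tau^{2\xi(p)}\Rey^{\gamma(n_*)},\qquad
M_2=\nu\tau^2\Rey^{\gamma(3)} .
\]
Theorem~\ref{th:1}(b) gives the exponent in Eq.~(\ref{eq:Gamma}). It is
positive because the chord of $\gamma$ over $[n_p,n_p+\xi(p)]$ is steeper
than its chord over $[2,3]$.

(d) Take $\tau=\Rey^{-\varepsilon}\theta_{n_*}$. Use
Proposition~\ref{pr:1} for $S_p$, and
$S_2(\tau)\lessapprox M_2(\tau)\le M_2(\theta_{n_*})$. This gives
$S_p/S_2^{\xi(p)}\gtrapprox\Rey^{\Gamma_p-(p+1)\varepsilon}$. Choose
$\varepsilon$ small. \hfill$\square$

\medskip
{\it Small time lags.} The factor one half has a simple meaning. At
$\tau=\theta_{n_p}$ the logarithmic slope of $S_p$ against $\tau$ has
only just begun to rise from $\xi(p)$. That of $S_2$ has already
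completed its rise from $1$ to $2$. The factor depends neither on $\chi$
nor on any interpolation formula.

The bottom of the dip is also wide. For $p>2\gamma(3)$, apply
Theorem~\ref{th:1}(a) to $S_p$ at $\theta_3$, and Theorem~\ref{th:1}(b)
in all other places. The mean slope between $\theta_3$ and lags just
below $\theta_{n_p}$ is then at most $\xi(p)/2$ in the limit. The ratio
of these two times is a positive power of $\Rey$.

The lag $\theta_{n_*}$ is where $Z_p$ crosses back through $\xi(p)$. When
$S_2(1)\approx1$, part (c) is a law for the area of the dip:
\begin{equation}
\int_{\theta_{n_*}}^{1}[\xi(p)-\zeta_p]\,d\ln S_2
=(\Gamma_p+o(1))\ln\Rey .
\end{equation}

{\it Larger time lags.} By part (b), the mean slope between $\theta_2$
and the turnover time is at least $\xi(p)$. This range contains the whole
inertial range. The smaller exponents of the dip cannot describe it,
which excludes the first of the two scenarios of Ref.~\onlinecite{B08}.
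The second scenario was a growing plateau with a dip confined to a few
$\tau_\eta$, and it must be amended. The dip widens without bound in
$\ln\tau$, and its bottom reaches
$\tau/\tau_\eta=\Rey^{-(\alpha_p-1/2)}\to0$. A measurement whose
resolution is fixed in Kolmogorov units will eventually miss it.

{\it An example.} For the She--L\'ev\^eque exponents\cite{SL}
$\chi(q)=q/9+2-2(2/3)^{q/3}$, Eq.~(\ref{eq:gamma}) gives
$\alpha_2\simeq0.55$, $\gamma'(3)\simeq0.59$, and the values in
Table~\ref{tab:1}. The limit is approached slowly. At $\Rey=10^5$ the
ratio $\theta_3/\theta_{n_4}$ is only about $1.4$, so existing data should
not be expected to show the limiting depth.

\begin{table}[h]
\begin{ruledtabular}
\begin{tabular}{ccccc}
$p$ & $\xi(p)$ & $Z_p(\alpha_p^+)$ & $\alpha_p$ & $\Gamma_p$\\ \hline
4 & 1.71 & 0.86 & 0.62 & 0.13\\
6 & 2.26 & 1.13 & 0.67 & 0.28\\
\end{tabular}
\end{ruledtabular}
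\caption{Bridge exponent, and limiting slope, position and area
coefficient of the dip, for the She--L\'ev\^eque exponents.}
\label{tab:1}
\end{table}

\subsection{Derivation from the Equations of Motion}
\label{sec:proof}

\subsubsection{Estimates for one shell of wavenumbers}

Let $\psi(\bm k)$ be smooth and radial, equal to $1$ for
$|\bm k|\le k_f$ and to $0$ for $|\bm k|\ge2k_f$. Put $\lambda_j=2^j$.
Let $P_0$ be the Fourier multiplier $\psi(\bm k)$, and for $j\ge1$ let
$P_j$ be the multiplier
$\psi(\bm k/\lambda_j)-\psi(\bm k/\lambda_{j-1})$. Write
$\bm u_j=P_j\bm u$, and let $\mathbb P$ be the projection on solenoidal
fields.

For $j\ge1$ we have $P_j\bm f=0$. The operators $P_j$, $P_j\mathbb P$
and
\[
T_j=\lambda_j^2(-\nabla^2)^{-1}P_j\mathbb P
\]
are then convolutions over $\mathbb R^3$ with kernels of the form
$\lambda_j^3K(\lambda_j\bm y)$, where $K$ is smooth, rapidly decreasing
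and of zero mean. We use two standard consequences.\cite{BCD} First,
$\|\nabla\bm u_j\|_r\le C\lambda_j\|\bm u_j\|_r$, and the reverse
inequality holds for $j\ge1$. Second, for $0<\sigma<1$ the quantity
\begin{equation}
B(r,\sigma)=1+\|\bm f\|_r+\sup_{j\ge0}\lambda_j^\sigma\|\bm u_j\|_r
\end{equation}
is comparable to
$1+\|\bm f\|_r+\|\bm u\|_r+\sup_{\bm y}|\bm y|^{-\sigma}
\|\bm u(\cdot+\bm y)-\bm u\|_r$.

\begin{lemma}\label{le:1}
For $r>2$, $0<\sigma<1$, $\nu\le1$ and $j\ge0$,
\begin{equation}
\|D_t\bm u_j\|_{r/2}+\nu\lambda_j^2\|\bm u_j\|_{r/2}
\le C\,B(r,\sigma)^2\lambda_j^{1-2\sigma}.
\end{equation}
\end{lemma}

\noindent{\it Proof.} Equation~(\ref{eq:NS}) gives
$D_t\bm u_j-\nu\nabla^2\bm u_j=\bm F$, with
\[
\bm F=\bm u\cdot\nabla\bm u_j
-P_j\mathbb P\,\nabla\cdot(\bm u\otimes\bm u)+P_j\bm f .
\]
For $j=0$ the projection has finitely many modes, and each term is
bounded by $CB^2$. For $j\ge1$, let $\mathcal K$ be the kernel of
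$P_j\mathbb P$ and let $\delta\bm u=\bm u(\bm x-\bm y)-\bm u(\bm x)$.
Expanding the product and using $\nabla\cdot\bm u=0$ verifies the
commutator identity\cite{CET}
\[
F_i=-\int\partial_l\mathcal K_{im}(\bm y)\,
\delta u_l\,\delta u_m\,d\bm y .
\]
Hence $\|\bm F\|_b\le CB^2\lambda_j^{1-2\sigma}$, where $b=r/2>1$.

Let $g$ be a component of $\bm u_j$. Multiply its equation by
$|g|^{b-2}g$ and average. Since $\av{D_t|g|^b}=0$,
\[
\nu(b-1)I\le\|\bm F\|_b\|g\|_b^{b-1},\qquad
I=\av{|g|^{b-2}|\nabla g|^2}.
\]
For $b<2$ one multiplies by $(g^2+\varepsilon)^{b/2-1}g$ instead and
applies Fatou's lemma, with $I$ taken over the set $g\ne0$.

We now use the known inequality\cite{Planchon,Danchin}
$I\ge c\lambda_j^2\|g\|_b^b$, whose proof is short. For $b\le2$,
H\"older's inequality gives
\[
c\lambda_j\|g\|_b\le\|\nabla g\|_b\le I^{1/2}\|g\|_b^{1-b/2}.
\]
For $b>2$, write $g=\nabla\cdot\bm w$ with $\bm w=\nabla(\nabla^2)^{-1}g$,
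so that $\|\bm w\|_b\le C\|g\|_b/\lambda_j$. Then
\[
\|g\|_b^b=-(b-1)\av{|g|^{b-2}\bm w\cdot\nabla g}
\le C\lambda_j^{-1}I^{1/2}\|g\|_b^{b/2}.
\]
It follows that $\nu\lambda_j^2\|\bm u_j\|_b\le C\|\bm F\|_b$. The bound
on $D_t\bm u_j$ then follows from the equation. \hfill$\square$

\begin{lemma}\label{le:2}
Assume (E). Let $n\ge2$ and $q=q(n)$. For $q/2\le r\le q$, uniformly in
$j$,
\begin{equation}
\av{|\bm u_j|^r}\lessapprox\nu^{r-q}\lambda_j^{r-2n}.
\label{eq:shell}
\end{equation}
Moreover,
\begin{equation}
\av{|\bm a|^{2n/3}}\lessapprox\nu^{n/3}\Rey^{\gamma(n)} .
\label{eq:acc}
\end{equation}
\end{lemma}

\noindent{\it Proof.} Hypothesis (E) says that $B(q,s)\lessapprox1$, with
$s=\chi(q)/q$. This is Eq.~(\ref{eq:shell}) at $r=q$. Lemma~\ref{le:1}
gives it at $r=q/2$. The logarithm of the right side is affine in $r$,
so H\"older's inequality gives the intermediate orders. In particular,
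\begin{equation}
B(r,2n/r-1)^r\lessapprox\nu^{r-q}.
\label{eq:B}
\end{equation}

Next take $r=4n/3$ and $n'\in(n,r)$. By Eq.~(\ref{eq:range}),
$q(n')/2\le r\le q(n')$. The exponent $\sigma=2n'/r-1$ lies in
$(1/2,1)$, so the bounds of Lemma~\ref{le:1} can be summed over $j$:
\[
\av{|\bm a|^{r/2}}\le C\,B(r,\sigma)^r\lessapprox\nu^{r-q(n')} .
\]
Letting $n'\downarrow n$ gives Eq.~(\ref{eq:acc}). \hfill$\square$

\subsubsection{Upper bound and necessity of Nelkin's law}

Fix $n\in[n_p,3p/2)$ and set
\[
r=n+p/2,\qquad\sigma=2n/r-1,\qquad B=B(r,\sigma).
\]
Then $0<\sigma<1/2$ and $\sigma r=r-p$. Also $q/2<r\le q$, because
$q-r=\gamma(n)-p/2\ge0$.

Let $\tau\le1$. For a level $w\le1/\tau$, choose $J\ge0$ with
$\lambda_J\le1/(\tau w)<2\lambda_J$. The shells $j>J$ contribute to
$\delta_\tau\bm v$ a term whose $L^r$ norm is at most
$CB\lambda_J^{-\sigma}$. By Lemma~\ref{le:1}, the shells $j\le J$
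contribute a term whose $L^{r/2}$ norm is at most
$C\tau B^2\lambda_J^{1-2\sigma}$. Chebyshev's inequality for each term
gives
\[
\Prob(|\delta_\tau\bm v|>w)\le CB^r\tau^{r-p}w^{-p}.
\]
Integrate this against $pw^{p-1}dw$ between $\tau^{(r-p)/p}$ and
$1/\tau$. Lower levels contribute at most $\tau^{r-p}$ to $S_p$. Higher
levels contribute at most $\tau^{r-p}\|\delta_\tau\bm v\|_r^r\le
CB^r\tau^{r-p}$. Therefore
\begin{equation}
S_p(\tau)\le CB^r\tau^{r-p}\ln(2/\tau).
\label{eq:upper}
\end{equation}
By Eq.~(\ref{eq:B}), for $\tau=\Rey^{-\alpha}$ this yields
\[
S_p\lessapprox\nu^{r-q}\tau^{r-p}
=(\nu/\tau)^{p/2}\tau^n\Rey^{\gamma(n)} .
\]
The endpoint $n=3p/2$ follows by continuity of the exponent. This proves
Theorem~\ref{th:1}(a).

Suppose now that (N) fails at some $n\in(n_p,3p/2)$. Along a subsequence,
$\av{|\nabla\bm u|^n}\le\Rey^{\gamma(n)-\kappa}$ for some
$\kappa\in(0,1)$. For $j\ge1$ we have
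$\lambda_j\|\bm u_j\|_n\le C\|\nabla\bm u\|_n$, and
$\|\bm u_0\|_n\lessapprox1$. So Eq.~(\ref{eq:shell}) at order $n$ gains a
factor $\nu^\kappa$. Interpolating between orders $n$ and $q$ gives
\[
B^r\lessapprox\nu^{r-q+\kappa'},\qquad
\kappa'=\kappa\,\frac{q-r}{q-n}\in(0,q-r).
\]
Equation~(\ref{eq:upper}) then gives
$S_p(\theta_n)\lessapprox\nu^{\kappa'}M_p(\theta_n)$ along the
subsequence. This proves the ``only if'' part of Theorem~\ref{th:1}(b).

\subsubsection{Lower bound at small time lags}

We now prove Proposition~\ref{pr:1}. We first locate the events that
carry the gradient moment. We then correlate $\delta_\tau\bm v$ with a
solenoidal field built from those events. Let $q=q(n)$, $s=\chi(q)/q$ and
$\varepsilon_1=\varepsilon/(3p)$.

{\it Step 1: the scale of the events.} Put $c_j=\lambda_j\|\bm u_j\|_n$,
so that $\|\nabla\bm u\|_n\le C\sum_jc_j$. For $n'$ close to $n$, apply
Eq.~(\ref{eq:shell}) with $n'$ in place of $n$ and with $r=n$:
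\[
c_j^n\lessapprox\Rey^{\gamma(n')}(\nu\lambda_j^2)^{n-n'} .
\]
Take $n'=n\pm\beta$, with $\beta>0$ so small that
$\gamma(n\pm\beta)\le\gamma(n)\pm\beta\gamma'(n)+\beta\varepsilon_1/2$.
With $z_j=\nu\lambda_j^2\theta_n$, the two choices give
\[
c_j^n\lessapprox\Rey^{\gamma(n)+\beta\varepsilon_1/2}
\min(z_j,1/z_j)^\beta .
\]
The shells with $|\ln z_j|>\varepsilon_1\ln\Rey$ form two geometric
series, and satisfy
$(\sum c_j)^n\lessapprox\Rey^{\gamma(n)-\beta\varepsilon_1/2}$. They are
negligible if $\kappa<\beta\varepsilon_1/2$. Only $O(\ln\Rey)$ shells
remain, so one of them has $c_j^n\ge\Rey^{\gamma(n)-2\kappa}$ at large
$\Rey$.

Fix that shell, which has $j\ge1$. Write $\lambda=\lambda_j$ and
\begin{equation}
A=\nu\lambda,\quad\theta=\frac1{\nu\lambda^2},\quad
\Pi=\theta^n\Rey^{\gamma(n)} .
\end{equation}
These will be the amplitude, duration and probability of the events. We
have $\Rey^{-\varepsilon_1}\le\theta/\theta_n\le\Rey^{\varepsilon_1}$, and
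the identities
\begin{equation}
\lambda A=1/\theta,\quad\Pi=\nu^{-q}\lambda^{-2n},\quad
\lambda^{-s}=A\Pi^{1/q}.
\label{eq:id}
\end{equation}
From now on $F\preceq G$ means $F\le\Rey^{C\kappa}G$ at large $\Rey$,
with $C$ depending only on $\chi,p,n$.

{\it Step 2: their probability.} Let $Y=|\bm u_j|/A$. By
Eq.~(\ref{eq:shell}) and the choice of $j$,
\[
\av{Y^r}\lessapprox\Pi\quad(q/2\le r\le q),\qquad
\av{Y^n}\ge\Rey^{-2\kappa}\Pi .
\]
Set $y_0=\Rey^{-3\kappa/(n-q/2)}$. The set $Y<y_0$ contributes at most
$y_0^{n-q/2}\av{Y^{q/2}}\lessapprox\Rey^{-3\kappa}\Pi$ to $\av{Y^n}$.
Hence, by H\"older's inequality,
\[
\tfrac12\av{Y^n}\le\av{Y^q}^{n/q}\,\Prob(Y\ge y_0)^{1-n/q}.
\]
Together with Chebyshev's inequality this gives
\begin{equation}
\Pi\preceq\Prob(Y\ge y_0)\le\Prob(Y\ge y_0/2)\preceq\Pi .
\label{eq:prob}
\end{equation}

{\it Step 3: the test field.} Let $\rho$ be a smooth function with values
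in $[0,1]$, equal to $0$ on $[0,1/2]$ and to $1$ on $[1,\infty)$. Define
\[
\bm G=\rho(Y/y_0)\frac{\bm u_j}{|\bm u_j|},\qquad
\bm\phi=T_j\bm G .
\]
By Eq.~(\ref{eq:prob}),
\begin{equation}
\|\bm\phi\|_r\le C\|\bm G\|_r\preceq\Pi^{1/r},\qquad1\le r\le\infty .
\label{eq:phi}
\end{equation}
The operator $T_j$ is self-adjoint. It annihilates $\nabla\varpi$ and
$\bm f$, and $T_j\nabla^2\bm u=-\lambda^2\bm u_j$. Thus
Eq.~(\ref{eq:NS}) gives
\begin{equation}
-\av{\bm a\cdot\bm\phi}=\theta^{-1}\av{\bm u_j\cdot\bm G}
\succeq A\Pi/\theta .
\label{eq:corr}
\end{equation}

We next show that $\bm\phi$ changes little along trajectories over times
shorter than $\theta$. If $\mathcal T$ is the kernel of $T_j$, then
$D_t\bm\phi=T_jD_t\bm G+\bm R$, where
\[
\bm R(\bm x)=\!\int\!\partial_l\mathcal T(\bm y)
[u_l(\bm x)-u_l(\bm x-\bm y)]\bm G(\bm x-\bm y)\,d\bm y .
\]
H\"older's inequality, (E), and Eqs.~(\ref{eq:id}) and (\ref{eq:phi})
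give
\[
\|\bm R\|_1\preceq\lambda^{1-s}\Pi^{1-1/q}=\Pi/\theta .
\]
Also $|D_t\bm G|\le C|D_t\bm u_j|/(Ay_0)$, and $D_t\bm G=0$ where
$Y<y_0/2$. Lemma~\ref{le:1} with $(r,\sigma)=(q,s)$ therefore gives
\[
\|D_t\bm G\|_1\preceq A^{-1}\lambda^{1-2s}\Pi^{1-2/q}=\Pi/\theta .
\]
Write $\bm\phi(t)$ and $\bm a(t)$ for the values along a trajectory. We
have shown that $\|\bm\phi(t)-\bm\phi(0)\|_1\preceq t\Pi/\theta$. Since
$\bm\phi$ is bounded by a constant,
\begin{equation}
\|\bm\phi(t)-\bm\phi(0)\|_r\preceq(t\Pi/\theta)^{1/r},
\qquad1\le r<\infty .
\label{eq:slow}
\end{equation}

{\it Step 4: the increment.} By stationarity,
\begin{multline}
\av{[\bm v(\tau)-\bm v(0)]\cdot\bm\phi(0)}=\tau\av{\bm a\cdot\bm\phi}\\
-\int_0^\tau\av{\bm a(t)\cdot[\bm\phi(t)-\bm\phi(0)]}\,dt .
\label{eq:key}
\end{multline}
Let $b=2n/3>1$. Since $A^2=\nu/\theta$, Eq.~(\ref{eq:acc}) reads
$\|\bm a\|_b\lessapprox(A/\theta)\Pi^{1/b}$. By Eq.~(\ref{eq:slow}) with
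$1/r=1-1/b$, the integral in Eq.~(\ref{eq:key}) is in absolute value
\[
\preceq\frac{\tau A\Pi}{\theta}\Big(\frac\tau\theta\Big)^{1-1/b}.
\]
For $\tau\le\Rey^{-\varepsilon}\theta_n$ we have
$\tau/\theta\le\Rey^{-\varepsilon/2}$. If $\kappa$ is small enough,
Eq.~(\ref{eq:corr}) shows that the integral is less than half of the
first term in absolute value. H\"older's inequality and
Eq.~(\ref{eq:phi}) then give
\[
\|\delta_\tau\bm v\|_p\,\Pi^{1-1/p}\succeq\tau A\Pi/\theta ,
\]
that is,
\[
S_p(\tau)\succeq\tau^p\nu^{p/2}\theta^{\,n-3p/2}\Rey^{\gamma(n)} .
\]
With $\theta_n$ in place of $\theta$, the right side equals
$(\tau/\theta_n)^pM_p(\theta_n)$. This replacement costs at most a factor
$\Rey^{3p\varepsilon_1/2}=\Rey^{\varepsilon/2}$. Decreasing $\kappa$ once
more yields Eq.~(\ref{eq:lower}). \hfill$\square$

\medskip
It remains to prove the ``if'' part of Theorem~\ref{th:1}(b). Let
$\tau=\Rey^{-\alpha}$ with $\alpha>\alpha_p$, and let $\hat n>n_p$ be the
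minimizer in Eq.~(\ref{eq:M}). Every $n\in(n_p,\hat n)$ has
$\gamma'(n)<\alpha$. Under (N), Proposition~\ref{pr:1} applies with
arbitrarily small $\varepsilon$, so
\[
S_p(\tau)\gtrapprox(\tau/\theta_n)^pM_p(\theta_n).
\]
Let $n\uparrow\hat n$. Either $\theta_{\hat n}=\tau$, or $\hat n=3p/2$
and $M_p\propto\tau^p$ below $\theta_{\hat n}$. In both cases the
exponent of the right side tends to that of $M_p(\tau)$.
\hfill$\square$

\section{Conclusion and Perspectives}
\label{sec:concl}

Under hypotheses (E) and (N), the dip in the Lagrangian local slopes is a
consequence of the Navier--Stokes equations. At infinite Reynolds number
the slopes of order four and above descend to half the bridge exponent.
The area of the dip grows as $\Gamma_p\ln\Rey$, and its exponents do not
extend to the inertial range. The derivation makes no assumption on the
geometry of the intense events. It is compatible with trapping in vortex
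filaments, but does not require it.

The result has definite limits. It is conditional on the Eulerian
hypotheses and on the smoothness of the solutions. It determines
exponents of $\Rey$, and hence slopes averaged over windows whose width in
$\ln\tau$ is proportional to $\ln\Rey$. Narrower features and
finite-$\Rey$ corrections are not controlled. For $\tau\ge\theta_{n_p}$
only the upper bound on $S_p$ has been proved. If that bound is attained,
the formula $Z_p=E_p'/E_2'$ extends to all lags. It then gives a plateau
at $\xi(p)$, followed by a descending flank and, for $p>2\gamma(3)$, a
flat bottom.

The most accessible test is the height of the maximum of
$S_p/S_2^{\xi(p)}$ below $\tau_\eta$. It should grow as
$\Rey^{\Gamma_p}$, with an exponent fixed by the Eulerian statistics
alone. On the theoretical side, the natural next problem is a flow whose
gradients fall well short of Nelkin's law. The viscous force then no
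longer gives a sharp lower bound, and the pressure would have to supply
one.

\end{document}
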